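\documentclass[nofootinbib,prd]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\begin{document}

\title{Traversable Wormholes from a conserved Casimir source and a scalar field:\\
asymptotic flatness and radial stability without auxiliary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the static, spherically symmetric Einstein equations for an ordinary scalar field and a stack of ideal Casimir plates, keeping every component of the Casimir tensor and adding no auxiliary field. The wormhole solutions are given by quadratures for an arbitrary plate separation $d(r)$. The case $d=r$, left open by Garattini and Tzikas, has no solution for any potential. When the separation is instead determined by stress-energy conservation, we obtain smooth, geodesically complete, asymptotically flat wormholes depending on a free function. We also show that a finite stack with charged outer plates joins two Reissner--Nordstr\"om exteriors with no surface stress. For a constant scalar field this gives a closed-form wormhole of positive mass, with throat radius $r_0$ and outer plates at radius $\bar r$. We prove that it is linearly stable under all spherical perturbations if $\bar r\le 7r_0/6$, and unstable if $\bar r\ge 5r_0/4$. No adjustable equation of state enters the stability analysis.
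\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The idea of a bridge between two asymptotically flat regions goes back to Einstein and Rosen \cite{ER}. Bridges that can be crossed were found by Ellis \cite{Ellis} and Bronnikov \cite{Bronnikov}, and Morris and Thorne \cite{MT} laid down the general requirements for a Traversable Wormhole (TW). In the static, spherically symmetric case the line element is
\begin{equation}
\mathrm{d}s^2=-N^2\mathrm{d}t^2+\mathrm{d}l^2+r^2\mathrm{d}\Omega^2,\qquad N=e^{\Lambda},\qquad \dot r^2=1-\frac{b}{r}\,.
\label{metric}
\end{equation}
A dot denotes a derivative with respect to the proper distance $l$, while $\Lambda$ and $b$ are the redshift and shape functions. A throat is a minimum $r_0$ of $r(l)$, and the absence of horizons means $N>0$.

The Einstein Field Equations (EFE) imply that the source of a TW violates the null energy condition. The Casimir vacuum does so. Between ideal plates with separation $d$ and unit normal $e_\mu$, its Stress-Energy Tensor (SET) is \cite{BM}
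\begin{equation}
T^{\mathrm C}_{\mu\nu}=u\left(g_{\mu\nu}-4e_\mu e_\nu\right),\qquad
u=\frac{\pi^2}{720\,d^4}=\frac{r_1^2}{\kappa d^4}\,,\qquad r_1^2=\frac{\pi^3\ell_{\mathrm P}^2}{90}\,,
\label{casimir}
\end{equation}
where $\kappa=8\pi G$. Morris, Thorne and Yurtsever \cite{MTY} proposed to place two charged plates very close to a throat, with an almost extremal Reissner--Nordstr\"om (RN) geometry outside (see also \cite{FR,Visser}). Garattini \cite{CW} obtained an extended Casimir wormhole by setting $d=r$, but its tangential pressure is not the one in \eqref{casimir}. The mismatch persists in the extensions of \cite{CCW,Add}, where it is absorbed into an extra tensor, and in the recent general solution of Cataldo \cite{Cataldo}.

The work closest to ours is that of Garattini and Tzikas \cite{GT}, who combined \eqref{casimir} with an ordinary scalar field and took $d$ either constant or equal to $r$. Without a potential they needed an auxiliary SET. With a potential and constant $d$ they found a solution that needs none, but it is not asymptotically flat and has to be cut off. They left open both its matching to an exterior and the case $d=r$ with a potential. They also asked why the predicted size is as large as $d^2/r_1$.

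Stability is a separate difficulty. Wormholes with a phantom scalar typically have a growing spherical mode that changes the throat radius \cite{GGS,BIK}. Radially stable wormholes in general relativity are known when the response of the exotic matter can be chosen. Examples are thin shells with a suitable equation of state \cite{PV}, and a fluid of negative density whose sound speed is taken to vanish at the throat \cite{BLNS}. The latter model is also stable under axial perturbations. The tensor \eqref{casimir} leaves no such choice, and we know of no earlier proof of radial stability for a wormhole that it supports.

In this paper we address the three questions of \cite{GT} and give such a proof. We regard \eqref{casimir} as the SET of a stack of concentric plates with local proper separation $d$. As in \cite{GT}, the plates are ideal and their mass is neglected. In section \ref{sec:pot} we integrate the static equations and construct smooth asymptotically flat wormholes. In section \ref{sec:charged} we end the stack on charged plates. In section \ref{sec:stab} we study the spherical perturbations of the simplest resulting wormhole, and we conclude in section \ref{sec:concl}. We set $\hbar=c=1$.

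\section{Casimir wormholes for a scalar field with a potential}
\label{sec:pot}

Let the plates be the integer level sets of a function $\chi$, so that $d=1/|\nabla\chi|$. The system follows from the action
\begin{equation}
I=\int\mathrm{d}^4x\sqrt{-g}\left[\frac{R}{2\kappa}-\frac12(\nabla\psi)^2-V(\psi)+\frac{\pi^2}{720}\left((\nabla\chi)^2\right)^2\right],
\end{equation}
whose last term is of k-essence type \cite{BFR} and has the SET \eqref{casimir}. Only the form of that SET will be used. For the metric \eqref{metric}, the total source is
\begin{equation}
\rho=\tfrac12\dot\psi^2+V-u\,,\qquad p_{\mathrm r}=\tfrac12\dot\psi^2-V-3u\,,\qquad p_{\mathrm t}=-\rho\,,
\label{source}
\end{equation}
and the EFE read
\begin{equation}
\kappa\rho=\frac{1-\dot r^2}{r^2}-\frac{2\ddot r}{r}\,,\qquad
\kappa p_{\mathrm r}=-\frac{1-\dot r^2}{r^2}+\frac{2\dot N\dot r}{Nr}\,,\qquad
\kappa p_{\mathrm t}=\frac{\ddot N}{N}+\frac{\ddot r}{r}+\frac{\dot N\dot r}{Nr}\,.
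\label{EFE}
\end{equation}
The scalar SET is conserved when $\nabla^2\psi=\mathrm{d}V/\mathrm{d}\psi$. The Casimir SET must then be conserved by itself, that is, $3\dot u/u+4\dot N/N+8\dot r/r=0$. Hence
\begin{equation}
u=K\,(Nr^2)^{-4/3},\qquad\text{or}\qquad d^3\propto Nr^2,
\label{cons}
\end{equation}
with a constant $K>0$. The combinations $\rho+p_{\mathrm t}$, $\rho+p_{\mathrm r}$ and $\rho+p_{\mathrm r}+2p_{\mathrm t}$ turn \eqref{EFE} into the equivalent system
\begin{align}
\frac{\mathrm d}{\mathrm dl}\left[r\,(N\dot r-r\dot N)\right]&=N\,,\label{E1}\\
\kappa\dot\psi^2&=4\kappa u-\frac{2N}{r}\frac{\mathrm d}{\mathrm dl}\left(\frac{\dot r}{N}\right),\label{E2}\\
\kappa V&=-\kappa u-\frac{1}{Nr^2}\frac{\mathrm d}{\mathrm dl}\left(r^2\dot N\right).\label{E3}
\end{align}
Equation \eqref{E1} is familiar from self-gravitating scalar fields \cite{B01,BFR}. With $\mathrm dx=N\mathrm dl$ it integrates to
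\begin{equation}
r\,(N\dot r-r\dot N)=x-x_0\,.
\label{first}
\end{equation}

Conversely, suppose that $N$ and $r$ obey \eqref{E1}, and define $u$, $\dot\psi^2$ and $V$ by \eqref{cons}, \eqref{E2} and \eqref{E3}. If $\dot\psi^2>0$, then $\psi$ is strictly monotonic and $V$ is a smooth function of $\psi$. The Bianchi identity and \eqref{cons} show that the scalar SET is conserved. Its divergence is $(\nabla^2\psi-\mathrm dV/\mathrm d\psi)\nabla_\mu\psi$, so the scalar equation holds too. Thus \eqref{E1} and $\dot\psi^2>0$ are sufficient for a full solution.

\subsection{Prescribed Casimir plates}
\label{sec:prescribed}

Let $d(r)$ be a given smooth positive function, and set $n(r)=\mathrm d\ln d/\mathrm d\ln r$. From \eqref{cons} we have $N\propto d^3/r^2$, and \eqref{first} becomes
\begin{equation}
3(1-n)\,rN\dot r=x-x_0\,.
\label{firstn}
\end{equation}
If $d\propto r$, the left-hand side vanishes identically, whereas $\dot x=N>0$. Therefore \emph{the choice $d=r$ admits no static solution on any interval, whatever the potential}. This settles the case left open in \cite{GT}. The argument also applies to a phantom scalar, for which \eqref{cons} and \eqref{E1} are unchanged.

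For general $d(r)$, the derivative of \eqref{firstn} at a point with $\dot r=0$ gives $3(1-n)r\ddot r=1$. A throat thus requires $n(r_0)<1$, and it then flares out. Moreover, \eqref{firstn} implies $\mathrm d(x-x_0)^2/\mathrm dr=6(1-n)rN^2$, with $x=x_0$ at the throat. As long as $n<1$, we obtain
\begin{equation}
1-\frac{b(r)}{r}=\frac{2r^2}{3\,[1-n(r)]^2\,d(r)^6}\int_{r_0}^{r}[1-n(s)]\,\frac{d(s)^6}{s^3}\,\mathrm ds\,.
\label{shape}
\end{equation}
The right-hand side has a simple zero at $r_0$, so $r(l)$ is smooth and even about the throat. The field and the potential follow from \eqref{E2} and \eqref{E3}. With $d_0=d(r_0)$, one has $\dot\psi^2>0$ at the throat precisely when $6[1-n(r_0)]\,r_1^2r_0^2>d_0^4$.

For a power law $d=d_0(r/r_0)^n$ with $n<1$, the solution is
\begin{align}
\Lambda&=(3n-2)\ln\frac{r}{r_0}\,,\qquad
1-\frac br=\frac{1-(r_0/r)^{6n-2}}{3(1-n)(3n-1)}\,,\qquad
\kappa V=\frac{2-3n}{3(1-n)r^2}-\frac{r_1^2}{d^4}\,,\label{power}\\
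\kappa\dot\psi^2&=\frac{4r_1^2}{d^4}-\frac{2\,(r_0/r)^{6n-2}}{3(1-n)r^2}-\frac{2(2-3n)}{r^2}\left(1-\frac br\right),\label{powerpsi}
\end{align}
where $n=1/3$ is understood as a limit. Three values deserve attention.
\begin{description}
\item[a)] For $n=0$ we recover the fixed-plate solution of \cite{GT}, with $b=4r/3-r^3/(3r_0^2)$. The same metric occurs with a different source in \cite{BFR}.
\item[b)] For $n=1/2$ and $d_0^2=\sqrt3\,r_1r_0$, both $\dot\psi$ and $V$ vanish identically. The Casimir SET alone then solves all the EFE. This static metric belongs to the class with linear equations of state studied in \cite{KL}.
\item[c)] For $n=2/3$ we find $\Lambda=0$, $b=r_0^2/r$ and $V=-u$. Here $\kappa\dot\psi^2=4r_1^2/d^4-2r_0^2/r^4$ is positive everywhere if $d_0^2<\sqrt2\,r_1r_0$. The entire Ellis--Bronnikov geometry is therefore supported by the Casimir SET and an ordinary scalar field.
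\end{description}

\subsection{Casimir plates determined by conservation}
\label{sec:flat}

Case \textbf{c)} belongs to a much larger family. Following the inverse method of \cite{BF}, we prescribe $r(x)$, and we let \eqref{cons} determine the separation. Subscripts denote derivatives. Let $r(x)$ be any smooth positive function on the real line such that
\begin{equation}
r=c_\pm|x|+\mathcal O(1)\,,\qquad r_{xx}=\mathcal O(|x|^{-3})\qquad(x\to\pm\infty)\,,
\label{falloff}
\end{equation}
with $c_\pm>0$. In terms of $A=N^2$, Eq.~\eqref{first} reads $r^4(A/r^2)_x=-2(x-x_0)$. A bounded $A$ requires $A/r^2\to0$ at both ends, which fixes both $A$ and $x_0$:
\begin{equation}
A(x)=2r(x)^2\int_x^\infty\frac{s-x_0}{r(s)^4}\,\mathrm ds\,,\qquad
\int_{-\infty}^{\infty}\frac{s-x_0}{r(s)^4}\,\mathrm ds=0\,.
\label{A}
\end{equation}
The function $A/r^2$ increases for $x<x_0$ and decreases for $x>x_0$, so $A>0$ everywhere.

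By \eqref{falloff}, $r=c_\pm|x|+\mathrm{const}+\mathcal O(|x|^{-1})$ and $r_x=\pm c_\pm+\mathcal O(x^{-2})$. It follows that $A=c_\pm^{-2}+\mathrm{const}/x+\mathcal O(x^{-2})$ and that $b=r(1-Ar_x^2)$ has finite limits. Both ends are thus asymptotically flat with finite mass. The spatial slices are complete and $N$ lies between positive constants. Conservation of the Killing energy then bounds the velocity of every geodesic, so the spacetime is geodesically complete.

Equations \eqref{E2} and \eqref{E3} become
\begin{align}
\kappa\dot\psi^2&=\frac{4\kappa K}{(Ar^4)^{2/3}}-\frac{2Ar_{xx}}{r}\,,\\
\kappa(V+u)&=-\frac{1}{r^2}\left[3Ar_x^2+Arr_{xx}-1-\frac{2(x-x_0)r_x}{r}\right]=\mathcal O(r^{-3})\,.
\end{align}
Hence $\dot\psi^2>0$ everywhere as soon as
\begin{equation}
K>K_*=\frac{1}{2\kappa}\sup_x\left[(Ar)^{5/3}r_{xx}\right],
\end{equation}
and $K_*$ is finite by \eqref{falloff}. We conclude that \emph{every profile \eqref{falloff} and every $K>K_*$ give a smooth, complete, asymptotically flat TW with no auxiliary field}. Conversely, every solution with bounded $N$ and the behavior \eqref{falloff} has this form with $K\ge K_*$.

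At large distance $d\propto r^{2/3}$, $\dot\psi^2\simeq4u$ and $V\simeq-u\propto -r^{-8/3}$. The field therefore tends to finite values $\psi_\pm$, near which $V\simeq-\lambda_\pm(\psi-\psi_\pm)^8$ with $\lambda_\pm>0$.

\subsection{Sign of the potential and size of the wormhole}
\label{sec:size}

The negative sign of $V$ cannot be avoided. We compute $\rho-p_{\mathrm r}-2p_{\mathrm t}$ from \eqref{EFE} and subtract $2(\rho+p_{\mathrm t})=0$. Since the Casimir SET is traceless, the result is
\begin{equation}
\kappa\left(\dot\psi^2+4V\right)=-\frac{2\dot Z}{rN}\,,\qquad Z=\frac1N\frac{\mathrm d}{\mathrm dl}\left(N^2r\right)=N\dot r+2r\dot N\,.
\label{trace}
\end{equation}
If both ends are asymptotically flat, $N^2r$ diverges at both and has a global minimum. The function $Z$ is negative somewhere to the left of this minimum and positive somewhere to the right. Hence $\dot Z>0$, and so $V<0$, at some point.

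At the minimum itself $Z=0$ and $\dot Z\ge0$, so that $V\le0$. There, $\kappa p_{\mathrm r}=-1/r^2+\dot rZ/(Nr^2)=-1/r^2$. Equation \eqref{source} then gives $3\kappa u\ge1/r^2$, that is,
\begin{equation}
r\ge\frac{d^2}{\sqrt3\,r_1}\,.
\label{bound}
\end{equation}
Thus \emph{every smooth solution with two asymptotically flat ends has $V<0$ somewhere and contains a sphere on which \eqref{bound} holds}. The scale $d^2/r_1$ met in \cite{GT} cannot be removed from such solutions by a choice of potential. It arises because the Casimir tension $3u$ must supply at least $1/(\kappa r^2)$ on that sphere.

\section{Casimir wormholes with charged outer plates}
\label{sec:charged}

A finite stack needs no negative potential. Borrowing the mechanism of \cite{MTY}, we charge the two outermost plates, so that the electric field outside balances the Casimir attraction. There is no classical electric field inside. If the scalar field is not constant, we take it to be confined between these two plates, with fixed values on them.

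Consider a solution that is symmetric about its throat, and cut it on each side at a radius $\bar r$ where $\dot r\neq0$. Outside we take
\begin{equation}
\mathrm ds^2=-f\,\mathrm dT^2+\frac{\mathrm dr^2}{f}+r^2\mathrm d\Omega^2,\qquad f=1-\frac{2M}{r}+\frac{Q^2}{r^2}\,,\qquad r\ge\bar r\,,
\end{equation}
with $M$ and $Q$ measured as lengths. On the side where $\dot r>0$, define the boundary values
\begin{equation}
P=\dot r\,,\qquad W=\dot r+\frac{r\dot N}{N}\,.
\end{equation}
The surface SET vanishes if and only if the extrinsic curvature is continuous \cite{Israel}. This means $\sqrt f=\dot r$ and $f_r/(2\sqrt f)=\dot N/N$, or equivalently $f=P^2$ and $\bar rf_r=2P(W-P)$. Solving for the two constants, we find
\begin{equation}
M=\bar r\,(1-PW)\,,\qquad Q^2=\bar r^2(1-2PW+P^2)\,,\qquad Q^2-M^2=\bar r^2P^2(1-W^2)\,.
\label{match}
\end{equation}
If $|W|<1$, the charge is real and $f$ has no zeros. At a symmetric throat $P=W=0$. Consequently, \emph{every symmetric flaring throat, cut at $\bar r$ sufficiently close to $r_0$, extends to an asymptotically flat TW with positive mass, no horizon and no surface stress}.

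\subsection{Fixed Casimir plates}

For the solution of \cite{GT} we have $W=-P$ and $P^2=(\bar r^2-r_0^2)/(3r_0^2)$. The condition $|W|<1$ is exactly $\bar r<2r_0$, which is the range considered there, and
\begin{equation}
|Q|=\frac{\bar r^2}{r_0}\,,\qquad M=\frac{\bar r\,(\bar r^2+2r_0^2)}{3r_0^2}\,.
\end{equation}
By \eqref{powerpsi}, $\dot\psi^2>0$ throughout this range if $12r_1^2r_0^2\ge5d^4$. This solves the matching problem of \cite{GT} without surface stresses.

\subsection{Massless scalar field}

Let $V=0$, so that $\dot\psi\propto1/(Nr^2)$. Together with \eqref{cons}, Eqs.~\eqref{E2} and \eqref{E3} form a regular second-order system for $r$ and $N$. We solve it near $l=0$ with the data
\begin{equation}
r=r_0\,,\quad N=1\,,\quad \dot r=\dot N=0\,,\quad \kappa r_0^2\dot\psi^2=C\,,\quad 3\kappa r_0^2u=1+\frac C2\,,\qquad 0\le C<4\,.
\end{equation}
By \eqref{E2} and \eqref{E3}, the tensor $G^\mu_\nu-\kappa T^\mu_\nu$ has the form $\mathrm{diag}[\mathcal E,\mathcal E,0,0]$. It is conserved, so $r^2\mathcal E$ is constant, and the data make this constant zero. All the EFE therefore hold. The solution is even in $l$, and $r_0\ddot r=(4-C)/6>0$ at the throat. With \eqref{match}, a massless scalar field also gives asymptotically flat wormholes without an auxiliary SET.

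\subsection{Constant scalar field}

Finally, let $\psi$ rest everywhere at a minimum of $V$ with $V=0$. This is case \textbf{b)} of section \ref{sec:prescribed}. In a coordinate $z$ that is regular at the throat,
\begin{equation}
\mathrm ds^2=-\frac{r_0}{r}\,\mathrm dt^2+3r_0r\,\mathrm dz^2+r^2\mathrm d\Omega^2,\qquad
r=r_0(1+z^2)\,,\qquad \kappa u=\frac{1}{3r^2}\,,\qquad |z|\le\bar z\,.
\label{pure}
\end{equation}
Here $P^2=\frac43(1-r_0/\bar r)$ and $W=P/2<1$. The matching works for every $\bar r>r_0$ and gives
\begin{equation}
|Q|=\bar r\,,\qquad M=\frac{\bar r+2r_0}{3}\,.
\label{MQ}
\end{equation}
The limit $\bar r\to r_0$ is the almost extremal configuration of \cite{MTY}. At finite thickness the redshift is moderate. For $\bar r=7r_0/6$, for instance, $-g_{TT}\ge1-M^2/Q^2=80/441$ everywhere.

\section{Casimir wormholes under radial perturbations}
\label{sec:stab}

We now perturb the wormhole \eqref{pure}--\eqref{MQ}, letting the metric and all the plates move. We assume that \eqref{casimir} continues to hold in the rest frame of the plates, and that the outer plates carry charge but no stress. The perturbation $\delta\psi$ decouples at linear order. It obeys a Klein--Gordon equation with non-negative squared mass on a static background, so it has a positive conserved energy and no growing mode. By Birkhoff's theorem, each exterior remains RN with constant mass and charge. It remains to treat the interior and its boundaries.

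We set $r_0=1$ and use coordinates comoving with the plates,
\begin{equation}
\mathrm ds^2=-N^2\mathrm dt^2+S^2\mathrm dz^2+r^2\mathrm d\Omega^2 .
\end{equation}
Conservation of \eqref{casimir} gives $(uS^4)_t=0$ and $(u^{3/4}Nr^2)_z=0$. After relabeling $z$ and $t$, we may therefore write
\begin{equation}
\kappa u=\frac{3}{S^4}\,,\qquad N=\frac{S^3}{3^{3/2}r^2}\,.
\label{gauge}
\end{equation}
The EFE take the Misner--Sharp form \cite{MS}
\begin{gather}
1-\frac br=\frac{r_z^2}{S^2}-\frac{r_t^2}{N^2}\,,\qquad b_t=3\kappa ur^2r_t\,,\qquad b_z=-\kappa ur^2r_z\,,\label{MS1}\\
\frac1N\left(\frac{r_t}{N}\right)_t=\frac{r_zN_z}{S^2N}-\frac{b}{2r^2}+\frac32\kappa ur\,.\label{MS2}
\end{gather}
Where $r_z\ne0$, these are equivalent to the $tt$, $tz$ and $zz$ equations, and the angular equation follows from the Bianchi identity. For smooth fields the equivalence extends to the throat by continuity. The background has $r=1+z^2$, $S^2=3r$ and $b=(4-r)/3$.

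Let $\eta=\delta r$, $a=\delta S/S$ and $\nu=\delta N/N=3a-2\eta/r$ be smooth perturbations. We do not require $\eta$ to vanish at the throat. The second equation in \eqref{MS1} gives $\delta b=\eta+k(z)$, and the third gives
\begin{equation}
2za=\eta_z+\frac{z\eta}{r}+\frac34k_z\,.
\end{equation}
The first then reduces to $zk_z=k$, so $k\propto z$. A constant shift $z\to z+\epsilon$ of the background is a static solution with $k=-8\epsilon z/3$. Subtracting it, we can set $k=0$, so that
\begin{equation}
\delta b=\eta\,,\qquad a=\frac{\eta_z}{2z}+\frac{\eta}{2r}\,,\qquad \nu=\frac{3\eta_z}{2z}-\frac{\eta}{2r}\,.
\label{recon}
\end{equation}
In particular $\eta_z(t,0)=0$. The combination $\delta b-(\mathrm db/\mathrm dr)\,\delta r=4\eta/3$ is gauge invariant, so no nonzero $\eta$ is pure gauge. Linearizing \eqref{MS2}, we get
\begin{equation}
r\eta_{tt}=\frac{2z}{3r}\nu_z-\frac{z\eta_z}{3r^2}+\left(\frac{4z^2}{3r^2}-\frac2r\right)a+\frac{4-r}{3r^3}\,\eta\,.
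\end{equation}
When \eqref{recon} is inserted, all the undifferentiated terms cancel and we are left with
\begin{equation}
(1+z^2)^2\,\eta_{tt}=\eta_{zz}-\frac2z\,\eta_z\,.
\label{master}
\end{equation}

On an outer plate, the extrinsic curvature is determined by $r_z/S$ and $N_z/(NS)$. The first equation in \eqref{MS1} and Eq.~\eqref{MS2} also hold on the exterior side, with $b=2M-Q^2/r$ and with $3\kappa u$ replaced by $Q^2/r^4$. As $r_z\ne0$, the two junction conditions are equivalent to
\begin{equation}
b=2M-\frac{Q^2}{r}\,,\qquad 3\kappa ur^4=Q^2 .
\end{equation}
Since $|Q|=\bar r$, the first linearizes to $\delta b=\eta+\mathrm{const}$ and only fixes $\delta M$. The second says that $a-\eta/\bar r$, and hence $\bar r\eta_z/z-\eta$, is constant in time on each plate. These two constants account for changes in the charges and in the number of plates.

The static solutions $1$ and $z^3$ of \eqref{master} give $\bar r\eta_z/z-\eta$ the values $-1$ and $\pm\bar z(3+2\bar z^2)$ at $z=\pm\bar z$. We can thus remove both constants by subtracting a static solution, and the boundary condition becomes
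\begin{equation}
\bar r\,\eta_z=z\,\eta\qquad\text{at}\qquad z=\pm\bar z\,.
\label{BC}
\end{equation}

For a mode $\eta=e^{-i\omega t}y(z)$ with $E=\omega^2$, Eq.~\eqref{master} reads
\begin{equation}
\left(\frac{y_z}{z^2}\right)_z=-E\,\frac{r^2}{z^2}\,y\,.
\label{mode}
\end{equation}
Its even solution is the everywhere convergent series $y(z;E)=\sum_{j\ge0}c_jz^{2j}$, with
\begin{equation}
c_0=1\,,\qquad 2j(2j-3)\,c_j=-E\,(c_{j-1}+2c_{j-2}+c_{j-3})\,,
\label{rec}
\end{equation}
where $c_j=0$ for $j<0$. With $\xi=\bar z^2=\bar r-1$, this solution satisfies \eqref{BC} if and only if $E$ is a zero of
\begin{equation}
F(E)=\left[\bar r\,\frac{y_z}{z}-y\right]_{z=\bar z}=\sum_{j\ge0}\left[2(j+1)c_{j+1}+(2j-1)c_j\right]\xi^j .
\label{F}
\end{equation}
Note that $F(0)=-1$. The weight $r^2/z^2$ in \eqref{mode} is not integrable at the throat, so the usual Sturm--Liouville theory does not apply and $E$ need not be real. We treat thin and thick stacks separately.

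\subsection{Thin stack}

Let $0<\xi\le1/6$. We first find two positive eigenfunctions, and then use them to control an arbitrary perturbation.

\subsubsection{Two modes without nodes}

From \eqref{rec},
\begin{equation}
c_1=\frac E2\,,\qquad c_2=-\frac E2-\frac{E^2}{8}\,,\qquad c_3=-\frac{E}{18}\left(1+\frac E2-\frac{E^2}{8}\right).
\end{equation}
For $0\le E\le3$ we have $0\le c_1\le3/2$, $|c_2|\le21/8$ and $|c_3|\le1/4$. For $j\ge4$, induction gives $|c_j|\le\frac{3\cdot4}{40}\cdot\frac{21}{8}<1$. Hence
\begin{equation}
y(z;E)\ge1-\frac{21}{8}\xi^2-\frac{\xi^3}{1-\xi}>0\qquad(|z|\le\bar z,\ \ 0\le E\le3)\,.
\end{equation}
At $E=3$ the coefficients are $c_1=3/2$, $c_2=-21/8$ and $c_3=-11/48$, so that
\begin{equation}
F(3)\ge2-9\xi-\frac{37}{4}\xi^2-\sum_{j\ge3}(4j+1)\xi^j\ge2-\frac32-\frac{37}{144}-\frac{23}{300}>0\,.
\end{equation}
Thus $F$ has a zero $E_0\in(0,3)$, and the eigenfunction $y_0=y(z;E_0)$ is positive.

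Next, $v=y/z$ obeys $v_{zz}+(Er^2-2/z^2)v=0$. By Sturm comparison, $y$ vanishes somewhere in $(0,\bar z]$ when $E$ is large. Let $E_{\mathrm D}>3$ be the smallest positive value for which this happens. Then $y(z;E_{\mathrm D})\ge0$, and an interior zero would be a double zero, which is impossible. The zero is therefore at $\bar z$, with $y_z<0$, and so $F(E_{\mathrm D})<0$. We obtain a second zero $E_1\in(3,E_{\mathrm D})$, whose eigenfunction $y_1=y(z;E_1)$ is also positive.

\subsubsection{Arbitrary perturbations}

We remove the singularity at the throat by a Darboux transformation, a technique applied to phantom wormholes in \cite{GGS,BIK}. Our seed is the oscillating mode $y_0$. For any smooth solution of \eqref{master} and \eqref{BC}, with no assumption on parity, define
\begin{equation}
w=\frac{\eta}{y_0}\,,\qquad \sigma=\frac{z}{ry_0}\,,\qquad \Phi=\frac{y_0\eta_z-y_{0,z}\,\eta}{z\,ry_0}\,.
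\label{darboux}
\end{equation}
The function $\Phi$ is smooth, because $\eta_z$ and $y_{0,z}$ vanish at $z=0$. It vanishes at $\pm\bar z$ by \eqref{BC}. Equations \eqref{master} and \eqref{mode} give
\begin{equation}
w_z=r^2\sigma\Phi\,,\qquad w_{tt}+E_0w=\sigma\Phi_z-\sigma_z\Phi\,.
\label{pair}
\end{equation}
Eliminating $w$, we find
\begin{equation}
\Phi_{tt}=-H\Phi\,,\qquad H=E_0+\frac{1}{r^2}\left(-\partial_z^2+\frac{\sigma_{zz}}{\sigma}\right),\qquad \Phi(t,\pm\bar z)=0\,.
\label{wave}
\end{equation}
Since $\sigma$ is odd and its only zero is simple, $\sigma_{zz}/\sigma$ is smooth. Hence $H$ is a regular Dirichlet operator, self-adjoint for the weight $r^2$.

Let $\Phi_1$ be the image of $y_1$ under \eqref{darboux}. It is even and satisfies $H\Phi_1=E_1\Phi_1$. From \eqref{mode},
\begin{equation}
\left(\frac{\Phi_1}{\sigma}\right)_z=-(E_1-E_0)\frac{r^2y_0y_1}{z^2}<0\qquad(0<z\le\bar z)\,.
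\end{equation}
Together with $\Phi_1(\bar z)=0$ and $\Phi_1(0)=E_1-E_0$, this shows that $\Phi_1>0$ for $|z|<\bar z$. It is therefore the ground state, and
\begin{equation}
H\ge E_1>3>E_0>0\,.
\end{equation}
The conserved energy $\int r^2(\Phi_t^2+\Phi H\Phi)\,\mathrm dz$ consequently controls $\int\Phi_z^2\,\mathrm dz$, so $\Phi$ is bounded uniformly in time. The same argument applies to every time derivative of $\Phi$. Equation \eqref{wave} then bounds the spatial derivatives as well.

By \eqref{pair}, $w$ is determined by $\Phi$ and by $w(t,0)=\eta(t,0)$, the displacement of the throat. At $z=0$, the second equation in \eqref{pair} reads $\eta_{tt}+E_0\eta=-\Phi$. To exclude a resonance, set $Y=(H-E_0)^{-1}\Phi$. This function solves \eqref{wave}, so it is bounded, and it obeys $Y_{tt}+E_0Y=-\Phi$. The difference $\eta(t,0)-Y(t,0)$ is thus a free oscillator of frequency $\sqrt{E_0}$.

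It follows that $\eta$ and all its derivatives are bounded. By \eqref{recon} and $\eta_z(t,0)=0$, so are $a$ and $\nu$. The terms subtracted earlier are static. We have shown that \emph{for $r_0<\bar r\le7r_0/6$, every smooth spherical linear perturbation of the metric and the plates remains bounded for all time}. As $\xi\to0$ we have $F(E)\to E-1$, so the lowest frequency, measured at the throat, tends to $1/r_0$.

\subsection{Thick stack}

Now let $\xi\ge1/4$. We expand $y(z;E)=\sum_mE^mq_m(z^2)$. By \eqref{rec}, $q_m(X)$ is a polynomial with no power below $X^m$. The first ones are $q_0=1$ and
\begin{equation}
q_1=\frac X2-\frac{X^2}{2}-\frac{X^3}{18}\,,\qquad
q_2=-\frac{X^2}{8}-\frac{X^3}{36}+\frac{X^4}{72}+\frac{11X^5}{1260}+\frac{X^6}{1944}\,.
\end{equation}
Fix $X>\xi$, and let $\|q\|$ be the sum of the absolute values of the terms of $q(X)$. Since $|2j(2j-3)|\ge j^2$, the recursion gives $\|q_m\|\le X(1+X)^2\|q_{m-1}\|/m^2$. Hence $F$ is an entire function of order at most $1/2$. Hadamard's factorization theorem yields
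\begin{equation}
F(E)=-\prod_i\left(1-\frac{E}{\mu_i}\right)=-1+F_1E+F_2E^2+\dots,
\end{equation}
where the $\mu_i$ are the zeros of $F$. If all of them were real and positive, we would have
\begin{equation}
F_1=\sum_i\frac1{\mu_i}\ge0\,,\qquad F_1^2+2F_2=\sum_i\frac{1}{\mu_i^2}\ge0\,.
\label{sums}
\end{equation}
On the other hand, \eqref{F} gives
\begin{align}
F_1&=1-\frac32\xi-\frac{11}{6}\xi^2-\frac{5}{18}\xi^3,\\
F_2&=-\frac\xi2-\frac{13}{24}\xi^2-\frac{\xi^3}{36}+\frac{31}{168}\xi^4+\frac{961}{11340}\xi^5+\frac{11}{1944}\xi^6 .
\end{align}
The coefficient $F_1$ decreases with $\xi$. It is below $0.51$ at $\xi=1/4$ and negative at $\xi=1/2$. The first inequality in \eqref{sums} therefore requires $\xi<1/2$ and $F_1^2<0.27$. For $\xi<1/2$, the three positive terms of $F_2$ add up to less than $0.06\,\xi^2$, so that $2F_2<-\xi-0.96\,\xi^2\le-0.31$. This contradicts the second inequality.

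Hence $F$ has a zero outside $[0,\infty)$, and one of the corresponding frequencies has $\mathrm{Im}\,\omega>0$. Through \eqref{recon}, it gives a smooth solution of all the linearized equations and junction conditions, with unchanged masses and charges. Thus \emph{for $\bar r\ge5r_0/4$ the wormhole has an exponentially growing spherical mode}.

\section{Conclusions}
\label{sec:concl}

We have studied wormholes supported by a scalar field and the complete Casimir tensor, with no auxiliary source. Conservation ties the plate separation to the geometry through $d^3\propto e^{\Lambda}r^2$. With this relation, the solution of \cite{GT} becomes one member of the family \eqref{shape}, and the choice $d=r$ is ruled out. Smooth asymptotically flat wormholes exist for every profile \eqref{falloff}. They need a potential that is negative somewhere, and they obey the size bound \eqref{bound}.

A finite stack can instead be closed by charged plates with no surface stress. The resulting wormhole \eqref{pure}--\eqref{MQ} is radially stable for $\bar r\le7r_0/6$ and unstable for $\bar r\ge5r_0/4$. Its dynamics follows from the Casimir tensor and the junction conditions alone.

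We have not decided the range $7/6<\bar r/r_0<5/4$. Nor do we claim stability under non-spherical or nonlinear perturbations, or for the solutions with a non-constant scalar field. All the results refer to the idealized source \eqref{casimir}. Its compression waves, described by \eqref{master}, travel at $\sqrt3$ times the speed of light, so it should be read as a quasi-static description at wavelengths much larger than $d$. It also omits the mass of the plates, which remains a serious obstacle to any physical realization \cite{MTY,Visser}.

\end{document}
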